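\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A Short Proof of Interlacing]{A Short Proof of Interlacing for Zeros of Weakly Holomorphic Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jenkins and Pratt that the zeros of the extremal modular forms of weights $k$ and $k+12$ interlace. The proof needs no residue calculus, no subdivision of the arc, and no machine verification. It also gives their second theorem, on the canonical basis of weakly holomorphic modular forms, on the whole arc and in an explicit range.
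\end{abstract}

\maketitle

\section{Introduction and Main Results}

Several families of modular forms for $\SL_2(\Z)$ have zeros that can be located quite precisely. The model is the theorem of F.~Rankin and Swinnerton-Dyer \cite{RSD70}: in the standard fundamental domain $\mathcal{F}$, the Eisenstein series $E_k$ vanishes only on the arc
\[\A=\left\{e^{i\theta}:\frac{\pi}{2}\le\theta\le\frac{2\pi}{3}\right\}.\]
The weight may force zeros at the endpoints $i$ and $\rho=e^{2\pi i/3}$, so zeros are compared on the open arc $\A^\circ$. The zeros of $f$ \emph{interlace} with those of $f^*$ if, along $\A^\circ$, they are simple and strictly alternate, the first and last belonging to $f^*$. Nozaki \cite{Noz08} established this for $E_k$ and $E_{k+12}$, as Gekeler \cite{Gek01} had predicted. Saha and Saradha \cite{SS17} streamlined his argument and extended it to small perturbations of $E_k$, and Jermann \cite{Jer12} treated the functions $j_n$ studied by Asai, Kaneko, and Ninomiya \cite{AKN97}.

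Let $M_k^!$ be the space of weakly holomorphic modular forms of even weight $k=12\ell+k'$, where $k'\in\{0,4,6,8,10,14\}$, and let $q=e^{2\pi iz}$. For each $m\ge-\ell$, this space contains a unique form
\[f_{k,m}(z)=q^{-m}+O(q^{\ell+1}).\]
Duke and Jenkins \cite{DJ08} showed that its zeros in $\mathcal{F}$ lie on $\A$ when $m\ge|\ell|-\ell$. For $k\ge4$, the forms $G_k=f_{k,0}$ are the extremal forms, or gap functions, considered by Getz \cite{Getz04}. In answer to a question of Nozaki, Jenkins and Pratt proved the following.

\begin{theorem}[\cite{JP14}, Theorems 1.2 and 1.3]\label{JP}
\leavevmode
\begin{enumerate}
\item[(a)] For every even $k\ge4$, the zeros of $G_k$ interlace with those of $G_{k+12}$.
\item[(b)] Let $\epsilon>0$. On the subarc $\frac{\pi}{2}<\theta<\frac{2\pi}{3}-\epsilon$, the zeros of $f_{k,m}$ alternate with those of $f_{k+12,m}$ if $m\ge0$ is fixed and $k$ is large, and with those of $f_{k,m+1}$ if $k$ is fixed and $m$ is large.
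\end{enumerate}
\end{theorem}

Their proof of (a) starts from numerical bounds for a contour integral on two overlapping subarcs. It estimates the distances between neighboring zeros case by case according to $k'$, using lemmas of Nozaki, and it checks the weights $k\le140$ by computer. They left interlacing on the whole arc for $m\ne0$ as an open problem. We obtain both parts from one argument, which also removes $\epsilon$.

\begin{theorem}\label{Main}
Let $k$ be even and let $m\ge\max(0,4-k)$. Then the zeros of $f_{k,m}$ interlace on all of $\A^\circ$ with those of $f_{k+12,m}$, and also with those of $f_{k,m+1}$.
\end{theorem}

Taking $m=0$ gives Theorem \ref{JP}(a), and restricting to a subarc gives Theorem \ref{JP}(b). The open problem is thereby settled for all $k\ge4$ and $m\ge0$. For $k\le2$ we make no claim about the indices $m<4-k$.

The proof has two steps. First, $f_{k,m}$ is a power of $\Delta$ times a linear combination of basis elements of weight between $4$ and $14$. These are essentially Poincar\'e series, and can be estimated by hand. Second, we never measure the distance between two zeros. As in classical arguments of Sturm type, we find the sign of one form at the zeros of the other, and a single trigonometric identity does this on the whole arc.

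Several ingredients have precedents. The way we count zeros is that of \cite{RSD70}, which R.~Rankin \cite{Ran82} applied to Poincar\'e series. Our three main terms occur as residues in \cite{DJ08} and \cite{JP14}, and the second half of Lemma \ref{Zeros} is an analogue of \cite[Lemma 4.1]{Noz08}. Chiriac and Jorza \cite{CJ26} use the positivity of the coefficients of $1/\Delta$ to bound the Duke--Jenkins integral. Bohanek, McGinty, Ross, Su, and Xue \cite{BMRSX26} keep the third main term along the whole arc in their work on Serre derivatives, and they suggest that a uniform treatment could help with Theorem \ref{JP}(b). Our proof assumes no estimate or result on zeros from any of these papers.

\section{Background}

Let $\Delta=q\prod_{n\ge1}(1-q^n)^{24}$, let $j$ be the modular invariant, and put $E_0=1$. An element of $M_k^!$ that is $O(q^{\ell+1})$ vanishes identically, and $f_{k,m}=\Delta^\ell E_{k'}F(j)$ for a real polynomial $F$ of degree $\ell+m$. Hence $f_{k,m}$ has at most $\ell+m$ zeros in $\mathcal{F}\setminus\{i,\rho\}$, counted with multiplicity. Since its coefficients are real and $-\bar z=-1/z$ on $\A$, the function $e^{ik\theta/2}f_{k,m}(e^{i\theta})$ is real. We set $f_{k,m}=0$ for $m<-\ell$, so that $f_{k,m}=q^{-m}+O(q^{\ell+1})$ for every $m\in\Z$.

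For coprime integers $c,d$, choose $\gamma\in\SL_2(\Z)$ with bottom row $(c,d)$. The expression
\begin{equation}\label{Term}
(cz+d)^{-k}e^{-2\pi im\gamma z}
\end{equation}
depends only on $\pm(c,d)$. We call the terms with $(c,d)=(0,1)$, $(1,0)$, $(1,1)$ the \emph{main terms}, write $S_{k,m}$ for their sum, and define the remainder
\[R_{k,m}=f_{k,m}-S_{k,m}.\]
For $z=e^{i\theta}$ we have $z+1=2\cos(\theta/2)e^{i\theta/2}$, and the three points $\gamma z$ may be taken to be
\begin{equation}\label{Points}
e^{i\theta},\qquad -e^{-i\theta},\qquad -\tfrac12+\tfrac{i}{2}\tan(\theta/2).
\end{equation}

We need a few bounds for $\Delta$. For $0<s<1$,
\[\prod_{n\ge1}(1-s^n)^{24}\ge1-\frac{24s}{1-s},\qquad \prod_{n\ge1}(1+s^n)^{24}\le\exp\left(\frac{24s}{1-s}\right).\]
On $\A$ we have $|q|\le e^{-\pi\sqrt3}<0.004334$, and therefore
\begin{equation}\label{DeltaArc}
\mu:=e^\pi|q|<0.1003,\qquad 0.89|q|<|\Delta(z)|<0.00482.
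\end{equation}
The choices $s=e^{-4\pi}$ and $s=e^{-\pi}$ give
\begin{equation}\label{DeltaHalf}
\Delta(i/2)=2^{12}\Delta(2i)>0.0142,\qquad \prod_{n\ge1}(1+e^{-\pi n})^{24}<3.
\end{equation}

\section{Bounds for the Remainder}

We first bound the remainder in six small weights, and then pass to all weights by linearity.

\begin{lemma}\label{Small}
If $\kappa\in\{4,6,8,10,12,14\}$, $n\in\Z$, and $z\in\A$, then
\[|R_{\kappa,n}(z)|\le0.58\,e^{\pi n}.\]
\end{lemma}

\begin{proof}
Let $z=e^{i\theta}$. Suppose first that $n\le-1$. Then $f_{\kappa,n}=0$, except that $f_{12,-1}=\Delta$. Put $h=\tan(\theta/2)\in[1,\sqrt3]$, so that $|z+1|^{-2}=(1+h^2)/4\le1$. By \eqref{Points},
\[e^{-\pi n}|R_{\kappa,n}(z)|\le e^\pi|\Delta(z)|+2\mu+\tfrac1{16}(1+h^2)^2e^{-\pi(h-1)}.\]
The last term decreases in $h$, because $4h/(1+h^2)<\pi$. The total is thus less than $0.112+0.201+0.25<0.58$.

Now let $n\ge0$, and let $P$ be the Poincar\'e series obtained by summing \eqref{Term}, with $(k,m)=(\kappa,n)$, over all coprime pairs $\pm(c,d)$. By comparison with the Eisenstein series, the sum converges absolutely and locally uniformly, and the part with $c\ne0$ tends to $0$ at $i\infty$. Thus $P\in M_\kappa^!$ and $P=q^{-n}+O(q)$. In particular, $P=f_{\kappa,n}$ if $\kappa\ne12$.

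With $t=-2\cos\theta\in[0,1]$, we have $|cz+d|^2=c^2-tcd+d^2$. Outside the main terms this is at least $2$, so $\im\gamma z\le\frac12$. Hence
\begin{equation}\label{Tail}
|P(z)-S_{\kappa,n}(z)|\le2^{2-\kappa/2}\,W(t)\,e^{\pi n},
\end{equation}
where $W(t)$ is the sum of $(c^2-tcd+d^2)^{-2}$ over the coprime pairs $\pm(c,d)$ other than the three main ones. Each summand is convex in $t$, so $W$ is largest at an endpoint. There the classical formulas for the number of representations by $c^2+d^2$ and $c^2-cd+d^2$ give
\[W(0)=\frac{2\zeta(2)L(2,\chi_{-4})}{\zeta(4)}-\frac94,\qquad W(1)=\frac{3\zeta(2)L(2,\chi_{-3})}{\zeta(4)}-3.\]
Since $\zeta(2)/\zeta(4)=15/\pi^2<1.52$, $L(2,\chi_{-4})=0.9159\ldots$, and $L(2,\chi_{-3})=0.7813\ldots$, we get $W(t)<0.58$. This proves the lemma for $\kappa\ne12$.

For $\kappa=12$ we have $f_{12,n}=P-\alpha\Delta$, where $\alpha$ is the coefficient of $q$ in $P-q^{-n}$. Compute this Fourier coefficient at height $2$, where $\im\gamma z\le\frac12$ whenever $c\ne0$. This gives
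\begin{align*}
e^{-\pi n}|\alpha|&\le e^{4\pi}\sum_{c\ge1}\sum_{d\in\Z}\int_0^1\frac{d\xi}{|c(\xi+2i)+d|^{12}}\\
&=e^{4\pi}\zeta(11)\int_{-\infty}^{\infty}\frac{d\xi}{(\xi^2+4)^6}=e^{4\pi}\zeta(11)\frac{63\pi}{2^{19}}<109.
\end{align*}
By \eqref{DeltaArc} and \eqref{Tail}, $e^{-\pi n}|R_{12,n}(z)|<109(0.00482)+0.58/16<0.58$.
\end{proof}

From now on we also write $k=12\nu+\kappa$, with $\kappa$ as in Lemma \ref{Small}. Thus $\nu=\ell-1$ if $\kappa=12$, and $\nu=\ell$ otherwise.

\begin{proposition}\label{Remainder}
If $m\ge\max(0,4-k)$, then $\nu+m\ge0$, and on $\A$
\[|q|^m|R_{k,m}(z)|\le0.58\,(0.34)^{\nu+m}.\]
\end{proposition}

\begin{proof}
Expand $q^{-m}\Delta^{-\nu}=\sum_{n\le\nu+m}a_nq^{-n}$. This series converges absolutely in the upper half-plane, and
\[f_{k,m}=\Delta^\nu\sum_na_nf_{\kappa,n},\qquad S_{k,m}=\Delta^\nu\sum_na_nS_{\kappa,n}.\]
Indeed, the first sum is finite, and both sides of the first identity are elements of $M_k^!$ of the form $q^{-m}+O(q^{\ell+1})$. The second identity holds for each main term separately, because $\Delta(\gamma z)=(cz+d)^{12}\Delta(z)$. Subtracting and applying Lemma \ref{Small}, we find
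\begin{equation}\label{Majorant}
|q|^m|R_{k,m}(z)|\le0.58\,|q|^m|\Delta(z)|^\nu\sum_n|a_n|e^{\pi n}.
\end{equation}

If $\nu\ge0$, the product for $\Delta$ shows that every $a_n\ge0$. The sum in \eqref{Majorant} is then the value of $q^{-m}\Delta^{-\nu}$ at $i/2$. By \eqref{DeltaArc} and \eqref{DeltaHalf}, the right side of \eqref{Majorant} equals
\[0.58\,\mu^m\left(\frac{|\Delta(z)|}{\Delta(i/2)}\right)^\nu\le0.58\,(0.34)^{\nu+m}.\]

If $\nu<0$, then $m\ge4-k\ge12|\nu|-10\ge2|\nu|$. The product for $\Delta$ and \eqref{DeltaHalf} bound the sum by $e^{\pi m}(3e^{-\pi})^{|\nu|}$. By \eqref{DeltaArc}, the right side of \eqref{Majorant} is at most
\[0.58\,\mu^{m-2|\nu|}\left(\frac{3\mu}{0.89}\right)^{|\nu|}\le0.58\,(0.34)^{\nu+m}.\qedhere\]
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{Main}}{1.2}}

Assume that $m\ge\max(0,4-k)$, and put $D=\ell+m$ and $N=m+k/12$. Parametrize $\A$ by $\theta=\frac{2\pi}{3}-\frac{x}{6}$ with $0\le x\le\pi$, and define
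\[y=\pi+2\pi\cos\theta,\quad u=12\log\left(2\cos\frac\theta2\right),\quad v=\pi\left(2\sin\theta-\tan\frac\theta2\right).\]
(The functions $y$ and $v$ play no role in Theorem \ref{JP}(a).) By \eqref{Points} and Proposition \ref{Remainder}, the real function $g(x)=(-1)^me^{ik\theta/2}|q|^mf_{k,m}(e^{i\theta})$ satisfies
\begin{equation}\label{Approx}
g=2\cos b+T+r,\qquad |r|\le0.58\,(0.34)^{\nu+m},
\end{equation}
where
\[b=\frac{k}{12}x+my-\frac{k\pi}{3},\qquad T=\exp\left(-\frac{k}{12}u-mv\right).\]

As functions of $x$, all of $y,u,v$ vanish at $0$, and $y(\pi)=v(\pi)=\pi$. The function $y$ is convex, with $y'=\frac\pi3\sin\theta\in[0.9,1.05]$. The function $v$ is concave and equals $y\tan(\theta/2)$. Finally, $u'=\tan(\theta/2)\in[1,\sqrt3]$. Therefore
\begin{equation}\label{Elementary}
0.9x\le y\le x,\qquad x\le u\le\sqrt3\,x,\qquad x\le v\le\sqrt3\,y.
\end{equation}
Since $k>-m$, we have $0\le m<12N/11$ and $k/12>-N/11$. Writing $b'=N+m(y'-1)$ and $-\log T=Nx+\frac{k}{12}(u-x)+m(v-x)$, we deduce
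\begin{equation}\label{Phase}
0<b'\le1.1N,\qquad b(x)-b(0)\le Nx,\qquad 0<T\le e^{-0.9Nx}.
\end{equation}

Thus $b$ increases from $-k\pi/3$ to $(m-k/4)\pi$. As $\lfloor k/3\rfloor-\lceil k/4\rceil=\ell$, this closed interval contains exactly $D+1$ integer multiples of $\pi$, say $p\pi,\dots,(p+D)\pi$.

\begin{lemma}\label{Zeros}
The function $g$ has exactly $D$ zeros $x_1<\dots<x_D$ in $(0,\pi)$. They are simple, and for $1\le n\le D$,
\[(p+n-1)\pi<b(x_n)<(p+n)\pi,\qquad \frac{\pi}{3N}<x_n<\pi-\frac{0.3\pi}{N}.\]
\end{lemma}

\begin{proof}
Since $|T+r|<2$, the sign of $g$ is that of $\cos b$ wherever $b\in\pi\Z$. This gives a zero in each of the $D$ stated ranges for $b$. There are at most $D$ zeros counted with multiplicity, so these are all of them and they are simple.

Let $\beta$ be the distance from $b(x_n)$ to $\pi\Z$. Both multiples of $\pi$ adjacent to $b(x_n)$ lie in $[b(0),b(\pi)]$, so \eqref{Phase} gives
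\[\beta\le Nx_n,\qquad \beta\le1.1N(\pi-x_n).\]
It therefore suffices to show that $\beta>\pi/3$. From $g(x_n)=0$ we get $2\cos\beta-e^{-0.9\beta}\le0.58$. The left side is concave on $[0,\pi/3]$, and its values at the endpoints are $1$ and $1-e^{-0.3\pi}>0.6$. Hence $\beta>\pi/3$.
\end{proof}

Now let $g^*$ be the analogue of $g$ for $f_{k+12,m}$ or for $f_{k,m+1}$. Put $(\phi,\psi)=(x,u)$ in the first case and $(\phi,\psi)=(y,v)$ in the second. In both cases \eqref{Approx} becomes
\begin{equation}\label{ApproxStar}
g^*=2\cos(b+\phi)+Te^{-\psi}+r^*,\qquad |r^*|\le0.58\,(0.34)^{\nu+m+1},
\end{equation}
and \eqref{Elementary} gives $0.9x\le\phi\le x$ and $0\le\psi\le\sqrt3\,\phi$. By Lemma \ref{Zeros}, $g^*$ has exactly $D+1$ zeros in $(0,\pi)$, all simple. If $D=0$, there is nothing more to prove.

Suppose that $D\ge1$. Then $N\ge D\ge1$, and
\begin{equation}\label{Decay}
(0.34)^{\nu+m}\le1/N.
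\end{equation}
For $\nu+m\ge1$ this follows from $N\le\nu+m+7/6$, while $\nu+m=0$ forces $\kappa=12$ and $N=1$.

The key identity is $2\cos(b+\phi)-2e^{-i\phi}\cos b=2ie^{ib}\sin\phi$. Together with \eqref{Approx} and \eqref{ApproxStar}, it gives
\begin{equation}\label{Key}
g^*-e^{-i\phi}g=2ie^{ib}\sin\phi+\mathcal{E},
\end{equation}
where $\mathcal{E}=T(e^{-\psi}-e^{-i\phi})+r^*-e^{-i\phi}r$. Near $\rho$, where $T$ is not small, its two contributions to $\mathcal{E}$ almost cancel. Indeed, $e^{-w}$ has derivative of modulus at most $1$ for $\operatorname{Re}w\ge0$, so
\[|e^{-\psi}-e^{-i\phi}|\le|\psi-i\phi|\le2\phi\le2x.\]
Using \eqref{Phase}, \eqref{Decay}, and $se^{-s}\le1/e$, we obtain on all of $[0,\pi]$
\[|\mathcal{E}|\le2xe^{-0.9Nx}+\frac{0.58(1.34)}{N}\le\frac1N\left(\frac{2}{0.9e}+0.78\right)<\frac{1.6}{N}.\]
On the other hand, at $x=x_n$ Lemma \ref{Zeros} places $\phi$ between $0.3\pi/N$ and $\pi-0.3\pi/N$. By concavity of the sine,
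\[2\sin\phi\ge2\sin\frac{0.3\pi}{N}\ge\frac{2\sin(0.3\pi)}{N}>\frac{1.6}{N}.\]
Evaluate \eqref{Key} at $x_n$, where $g$ vanishes, multiply by $-ie^{-ib}$, and take real parts. The result is
\[-g^*(x_n)\sin b(x_n)\ge2\sin\phi-|\mathcal{E}|>0.\]
Thus $g^*(x_n)$ has sign $(-1)^{p+n}$ for $1\le n\le D$.

Finally, $b+\phi$ runs from $b(0)$ to $b(\pi)+\pi$. It therefore takes the values $p\pi$ and $(p+D+1)\pi$ at some points $x_0$ and $x_{D+1}$ of $[0,\pi]$. Since $0\le\phi\le\pi$, we have $b(x_0)\le p\pi$ and $b(x_{D+1})\ge(p+D)\pi$, so $x_0<x_1$ and $x_D<x_{D+1}$. By \eqref{ApproxStar}, $g^*(x_n)$ has sign $(-1)^{p+n}$ for $n=0$ and $n=D+1$ as well. Hence $g^*$ vanishes in each of the $D+1$ intervals $(x_n,x_{n+1})$. This accounts for all its zeros in $(0,\pi)$, and the theorem follows. \qed

\end{document}
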